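\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}

\title{On the Error Exponent per Bit in Distributed Testing of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals observe the components of a doubly symmetric binary source, or of a standard bivariate Gaussian source, and must decide between two values of the correlation. For one-way communication we determine, for every pair of correlations, the largest type-II error exponent per unit of communication, which is the slope of the exponent at zero rate. The answer is an explicit formula with three regimes. In two of them we show that interaction cannot improve it. We also determine the local minimax risk of estimating the correlation with $k$ interactive bits. It is $(1-\rho^2)^2/(2k\ln 2)$ asymptotically, which closes the gap left by Hadar, Liu, Polyanskiy and Shayevitz. The converse bounds a logarithmic loss evaluated under the wrong source law. Its main step is a dimension-free second-order differential inequality for the entropic transport cost on the hypercube.
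\end{abstract}

\section{Introduction}

In distributed hypothesis testing, two terminals observe dependent samples and use a limited amount of communication to decide which of two joint laws produced them. Ahlswede and Csisz\'ar~\cite{AC} found the optimal type-II error exponent when the samples are independent under the alternative. For dependent alternatives the exponent is unknown in general. This is so even in the two basic examples, where the samples are uniform bits or standard Gaussian variables and only their correlation is in question.

Earlier work falls into two groups. Achievability results use quantization~\cite{Han}, random binning and its refinements~\cite{SHA,Watanabe,KW}, or linear codes~\cite{HK}. Converse results mostly reveal an auxiliary observation that makes the samples conditionally independent under the alternative. This method is due to Rahman and Wagner~\cite{RW}, and variants appear in~\cite{KS,WG}. A different converse, linear in the rate, was derived in~\cite{HLPS2} from Talagrand's inequality. To our knowledge, these bounds do not determine even the slope of the exponent at zero rate for a general pair of correlations.

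That slope is the relevant quantity when samples are plentiful and communication is scarce. The corresponding estimation problem goes back to~\cite{ZB} and was studied with unlimited samples in~\cite{HS,HLPS}. Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS} found the global minimax risk with $k$ interactive bits. Near a given correlation $\rho$, they placed the risk asymptotically between $(1-|\rho|)^2/(2k\ln2)$ and $(1-\rho^2)^2/(2k\ln2)$. These bounds meet only at $\rho=0$.

A related converse is that of Estella Aguerri, Zaidi, Caire and Shamai~\cite{EZCS} for relays that do not know the codebooks. Following~\cite{CW}, they treat relaying as source coding under logarithmic loss. Each link rate is split into information about a hidden signal and a remainder conditioned on that signal, and the two parts are single-letterized by conditioning on the other time slots. For one relay and a fixed input law, the resulting rate is also the exponent for testing against independence.

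In this paper we consider dependent alternatives. Let $J$ be a function of $X^n$, and let $P$ and $Q$ be the two source laws. The exponent is governed by
\begin{equation*}
D(P_{JY^n}\|Q_{JY^n})=\E_P[-\log Q(J|Y^n)]-H_P(J|Y^n),
\end{equation*}
the excess logarithmic loss caused by predicting $J$ under the wrong law. We bound this excess by a multiple of the conditional part of the rate. To do so we replace the mismatched loss by an entropic transport cost, whose second derivative in the correlation parameter can be single-letterized. This gives the exact one-way slope for all pairs of correlations, the exact interactive slope in two of three regimes, and the exact local risk of interactive estimation.

\textit{Notation:} Logarithms are natural, and communication is measured in nats. We write $X^i=(X_1,\ldots,X_i)$, $X_i^n=(X_i,\ldots,X_n)$ and $t^+=\max\{t,0\}$. The divergence between Bernoulli laws with means $p$ and $q$ is $d(p\|q)$. The uniform law on $\{-1,1\}^n$ is $\mathsf U$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

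\section{System Model}\label{sec:model}

Terminal 1 observes $X^n$ and Terminal 2 observes $Y^n$. The model has three components.
\begin{enumerate}
\item \textit{Source:} The pairs $(X_i,Y_i)$ are i.i.d.\ with $\E[X_iY_i]=\rho$. For the \emph{binary source}, $X_i$ and $Y_i$ are uniform on $\{-1,1\}$. For the \emph{Gaussian source}, they are jointly Gaussian with zero mean and unit variance. Under hypothesis $H_j$, $j\in\{0,1\}$, we have $\rho=\rho_j\in(-1,1)$.
\item \textit{Communication:} The terminals exchange messages over any number of rounds and may use private and public randomness. The transcript is denoted by $J$. A protocol is \emph{one-way} if only Terminal 1 sends.
\item \textit{Decision:} Terminal 2 outputs a decision, or an estimate of $\rho$, based on everything it has seen.
\end{enumerate}

\begin{definition}
An $(n,k)$ protocol uses $n$ sample pairs and has at most $e^k$ possible transcripts for each value of the public randomness. Its error probabilities are $\alpha=\Pr\{\text{decide }H_1|H_0\}$ and $\beta=\Pr\{\text{decide }H_0|H_1\}$.
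\end{definition}

\begin{definition}
The exponent $E(R)$ is the supremum of $\liminf_n-\frac1n\log\beta_n$ over sequences of one-way $(n,nR)$ protocols with $\alpha_n\to0$. The exponent $E_{\rm int}(R)$ is defined in the same way with interactive protocols.
\end{definition}

\subsection{Parametrization of the Sources}

Changing the sign of $Y^n$ changes the sign of both correlations. In the testing problem we therefore assume $\rho_0\ge0$ and $\rho_1\ne\rho_0$. Put
\begin{equation}
u_j=\artanh\rho_j,\qquad \Delta=u_0-u_1 .
\end{equation}
The binary source with $\rho=\tanh u$ has the law
\begin{equation}\label{eq:Pu}
P_u(x,y)=\frac{e^{u\langle x,y\rangle}}{(4\cosh u)^n},\qquad x,y\in\{-1,1\}^n .
\end{equation}

\subsection{Transcripts and Simulation}

Fix the public randomness. As is standard, the transcript has the product form
\begin{equation}\label{eq:rect}
\Pr\{J=j|X^n=x,Y^n=y\}=A_j(x)B_j(y),
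\end{equation}
with $B_j\equiv1$ for one-way protocols. The conditional law of the output given $(X^n,Y^n,J)$ depends only on $(Y^n,J)$.

The next lemma is a form of the central limit reduction in~\cite{HLPS}. It lets us prove converses for the binary source only, and achievability for the Gaussian source only.

\begin{lemma}\label{lem:sim}
Fix $n$ and $\lambda\in(0,1)$. From $n\ell$ binary pairs with correlation $\rho$, the terminals can generate $n$ pairs without communicating, such that their law converges in total variation, as $\ell\to\infty$, to that of $n$ Gaussian pairs with correlation $\lambda\rho$. The convergence is uniform in $\rho$.
\end{lemma}

\noindent\textbf{Proof:} For each block of $\ell$ samples, a terminal multiplies its sum by $\sqrt{\lambda/\ell}$ and adds private $\mc N(0,1-\lambda)$ noise. The density of the resulting pair at a point is the expectation of a bounded continuous function of the two normalized sums. By the central limit theorem it converges pointwise to the stated Gaussian density, also along any convergent sequence of correlations. Scheff\'e's lemma and compactness of $[-1,1]$ complete the proof.\qed

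\section{Main Results}\label{sec:main}

\subsection{Exponent per Unit of One-Way Communication}

Define
\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}
\dfrac{(\rho_0-\rho_1)^2}{1-\rho_1^2}, & \rho_1\le0,\\[3mm]
\dfrac{(\rho_0-\rho_1)^2}{(1-\rho_0\rho_1)^2}, & 0\le\rho_1\le\rho_0,\\[3mm]
\dfrac{(\rho_0-\rho_1)^2}{(1-\rho_0^2)(1-\rho_1^2)}, & \rho_1\ge\rho_0 .
\end{cases}
\end{equation}
The three expressions equal $\sinh^2\Delta/\cosh^2u_0$, $\tanh^2\Delta$ and $\sinh^2\Delta$, respectively. The function $\sigma$ is continuous in $(\rho_0,\rho_1)$.

\begin{theorem}\label{th:oneway}
For the binary source and for the Gaussian source, every one-way $(n,k)$ protocol satisfies
\begin{equation}\label{eq:oneway}
d(1-\alpha\|\beta)\le\sigma k .
\end{equation}
The constant $\sigma$ is the best possible, and
\begin{equation}\label{eq:slope}
\sup_{R>0}\frac{E(R)}{R}=\lim_{R\downarrow0}\frac{E(R)}{R}=\sigma .
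\end{equation}
\end{theorem}

\noindent\textbf{Proof:} The converse is proved in Section~\ref{sec:converse} and the direct part in Section~\ref{sec:direct}.\qed

\begin{remark}
For $\rho_1=0$, \eqref{eq:slope} gives the slope $\rho_0^2$ of the exponent in~\cite{AC}. For $0<\rho_1<\rho_0$, the bound of~\cite{RW} has slope $(\rho_0-\rho_1)^2/(1-\rho_1)^2$, which is strictly larger than $\sigma$. At $(\rho_0,\rho_1)=(0.9,0.8)$ it is $0.25$, while $\sigma\approx0.128$.
\end{remark}

\begin{remark}
The three regimes correspond to three uses of binning. The optimal scheme uses none when $\rho_1\le0$. When $\rho_1>\rho_0$, it bins as much as decoding under $H_0$ allows. In between, it keeps just enough redundancy to make false matches under $H_1$ as rare as the other error event.
\end{remark}

\subsection{Estimation of the Correlation}

For $|\rho_*|+\delta<1$, let $\mathsf r(k,\rho_*,\delta)$ be the infimum of
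\begin{equation*}
\sup_{|\rho-\rho_*|\le\delta}\E_\rho[(\hat\rho-\rho)^2]
\end{equation*}
over all $n$ and all interactive $(n,k)$ protocols with output $\hat\rho$.

\begin{theorem}\label{th:est}
For the binary source and for the Gaussian source,
\begin{equation}\label{eq:est}
\mathsf r(k,\rho_*,\delta)\ge\left[\frac{2k}{(1-(|\rho_*|+\delta)^2)^2}+\frac{\pi^2}{\delta^2}\right]^{-1}.
\end{equation}
As $\delta\downarrow0$, both the lower and the upper limit of $k\,\mathsf r(k,\rho_*,\delta)$ as $k\to\infty$ converge to $(1-\rho_*^2)^2/2$. One-way protocols attain this value.
\end{theorem}

\begin{remark}
The upper bound in Theorem~\ref{th:est} is that of~\cite{HLPS}, and we include a short proof for completeness. The new part is the lower bound. It improves the constant in~\cite{HLPS} by the factor $(1+|\rho_*|)^2$ and shows that interaction does not reduce the local risk to first order.
\end{remark}

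\section{General Interactive Model}\label{sec:general}

We now allow arbitrary interaction in the testing problem. All of our converses rest on the following inequality, in which information quantities are evaluated under $H_0$.

\begin{proposition}\label{prop:key}
Consider the binary source and any transcript of the form~\eqref{eq:rect}. Let $P$ and $Q$ be the joint laws under $H_0$ and $H_1$. For all $\rho_0,\rho_1\in(-1,1)$,
\begin{multline}\label{eq:key}
D(P_{JY^n}\|Q_{JY^n})\\
\le\sinh^2\!\Delta\,\big[I(X^n;J|Y^n)+I(Y^n;J|X^n)\big].
\end{multline}
\end{proposition}

Define
\begin{equation}
\bar w=\min\{u_0,(u_0-2u_1)^+\},\qquad
\bar\sigma=\frac{\sinh^2\Delta}{\cosh^2\bar w}.
\end{equation}
Then $\bar\sigma=\sigma$ whenever $\rho_1\notin(0,\rho_0)$.

\begin{theorem}\label{th:int}
For the binary source and for the Gaussian source, every interactive $(n,k)$ protocol satisfies $d(1-\alpha\|\beta)\le\bar\sigma k$. Consequently,
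\begin{equation}
\sigma\le\liminf_{R\downarrow0}\frac{E_{\rm int}(R)}R\le\sup_{R>0}\frac{E_{\rm int}(R)}R\le\bar\sigma .
\end{equation}
In particular, the interactive slope equals $\sigma$ if $\rho_1\le0$ or $\rho_1>\rho_0$.
\end{theorem}

\begin{remark}
The case $\rho_1=0$ follows from the symmetric strong data-processing inequality of~\cite{LCV,HLPS}. For $0<\rho_1<\rho_0$ the two bounds in Theorem~\ref{th:int} differ, and we do not determine the interactive slope. Their ratio is at most $\cosh^2\Delta$, which tends to one as the hypotheses approach each other.
\end{remark}

\begin{remark}
The entropic transport cost used below is a classical object. Its dependence on the noise level is studied in~\cite{CT}, and it was applied to relay converses in~\cite{BWO}. The conditioning on $(X^{i-1},Y_{i+1}^n)$ is that of Kaspi~\cite{Kaspi}. Lemmas~\ref{lem:two} and~\ref{lem:ode} are, to our knowledge, new.
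\end{remark}

\section{Proof of the Converse Parts}\label{sec:converse}

Until Section~\ref{ssec:transfer} the source is binary and the public randomness is fixed. We abbreviate $X=X^n$ and $Y=Y^n$.

\subsection{The Entropic Transport Cost}

For laws $\mu,\nu$ on $\{-1,1\}^n$, define
\begin{align}
\mc C(u)&=\min_{\gamma}D(\gamma\|P_u),\\
\Gamma(u)&=\mc C(u)-\tfrac12D(\mu\|\mathsf U)-\tfrac12D(\nu\|\mathsf U),
\end{align}
where the minimum is over couplings $\gamma$ of $\mu$ and $\nu$. By~\eqref{eq:Pu},
\begin{equation*}
D(\gamma\|P_u)=-H(\gamma)-u\,\E_\gamma\langle X,Y\rangle+n\log(4\cosh u).
\end{equation*}
This function is strictly convex in $\gamma$. Since entropy has infinite slope at the boundary, the minimizer $\gamma_u$ is positive on $\operatorname{supp}\mu\times\operatorname{supp}\nu$. The Lagrange conditions give
\begin{equation}\label{eq:form}
\gamma_u(x,y)=f(x)g(y)P_u(x,y)
\end{equation}
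for some $f,g\ge0$. The Hessian is positive definite, so $\gamma_u$ is smooth in $u$ by the implicit function theorem. Hence
\begin{equation}\label{eq:first}
\Gamma'(u)=n\tanh u-\E_{\gamma_u}\langle X,Y\rangle .
\end{equation}

For a joint law $\gamma$, let $\mc H\subseteq L^2(\gamma)$ consist of the functions $h$ with $\E[h|X]=\E[h|Y]=0$. This is the orthogonal complement of the functions $\varphi(x)+\psi(y)$. Let $V(\gamma)$ be the squared norm of the projection of $\langle X,Y\rangle$ onto $\mc H$, so that
\begin{equation}\label{eq:V}
V(\gamma)=\max_{h\in\mc H}\big\{2\E[h\langle X,Y\rangle]-\E[h^2]\big\}.
\end{equation}
The function $h^*=\partial_u\log\gamma_u$ lies in $\mc H$, because the marginals of $\gamma_u$ do not depend on $u$. By~\eqref{eq:form}, $h^*-\langle x,y\rangle$ has the form $\varphi(x)+\psi(y)$. Thus $h^*$ is the projection, and differentiating~\eqref{eq:first} gives
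\begin{equation}\label{eq:second}
\Gamma''(u)=n(1-\rho^2)-V(\gamma_u),\qquad\rho=\tanh u .
\end{equation}
Finally, put
\begin{equation}\label{eq:Idef}
\mc I(\gamma)=\E_\gamma\left[\log\frac{\gamma(X|Y)}{P_u(X|Y)}+\log\frac{\gamma(Y|X)}{P_u(Y|X)}\right].
\end{equation}
Both marginals of $P_u$ are uniform, so the chain rule gives
\begin{equation}\label{eq:zeroth}
2\Gamma(u)=\mc I(\gamma_u).
\end{equation}

\subsection{A Two-Point Inequality}

\begin{lemma}\label{lem:two}
Let $n=1$ and let $\gamma$ have the form~\eqref{eq:form}. Then
\begin{equation}\label{eq:two}
1-\rho^2-V(\gamma)\le2\,\mc I(\gamma).
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} For some $s,t\in[-1,1]$ and $q=\rho st$,
\begin{equation*}
\gamma(x,y)=\frac{(1+sx)(1+ty)(1+\rho xy)}{4(1+q)} .
\end{equation*}
If $|s|,|t|<1$, then $\mc H$ is spanned by $xy/\gamma(x,y)$, and
\begin{equation*}
V=\frac{16}{\sum_{x,y}1/\gamma(x,y)}=\frac{(1-\rho^2)(1-s^2)(1-t^2)}{1-q^2}.
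\end{equation*}
The last expression is also valid if $|s|=1$ or $|t|=1$, since then $\mc H=\{0\}$. Therefore
\begin{equation}\label{eq:lhs}
1-\rho^2-V=\frac{(1-\rho^2)(s^2+t^2)-(1-\rho^4)s^2t^2}{1-q^2}.
\end{equation}
Both sides of~\eqref{eq:two} are continuous in $(s,t,\rho)$ and invariant under $(t,\rho)\mapsto(-t,-\rho)$. We may thus assume $|s|,|t|<1$ and $0<\rho<1$.

The marginals of $\gamma$ are
\begin{equation*}
\frac{(1+sx)(1+\rho tx)}{2(1+q)}\quad\text{and}\quad\frac{(1+\rho sy)(1+ty)}{2(1+q)},
\end{equation*}
and~\eqref{eq:Idef} becomes
\begin{equation*}
\mc I=\E\left[\log\frac{1+sX}{1+\rho tX}\right]-\E\left[\log\frac{1+\rho sY}{1+tY}\right].
\end{equation*}
For $r\in[\rho,1]$ set $a=rs$ and $b=\rho t/r$, so that $ab=q$. Define
\begin{equation*}
\Lambda(r)=\frac12\sum_{z=\pm1}(1+az)(1+bz)\log\frac{1+az}{1+bz}.
\end{equation*}
Then $(1+q)\mc I=\Lambda(1)-\Lambda(\rho)$. Using $r\,da/dr=a$ and $r\,db/dr=-b$, we obtain
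\begin{align}
r\Lambda'(r)&=2q+(a-b)(\artanh a-\artanh b)\nonumber\\
&\ge2q+\frac{(a-b)^2}{1-q}\label{eq:artanh}\\
&=\frac{a^2+b^2-2q^2}{1-q},\nonumber
\end{align}
where~\eqref{eq:artanh} follows from $\artanh a-\artanh b=\artanh\frac{a-b}{1-ab}$ and $v\artanh v\ge v^2$. Integrating against $dr/r$ over $[\rho,1]$ gives
\begin{equation}\label{eq:rhs}
2\,\mc I\ge\frac{(1-\rho^2)(s^2+t^2)-4\rho^2\log(1/\rho)\,s^2t^2}{1-q^2}.
\end{equation}
The inequality $v\le\sinh v$ at $v=2\log(1/\rho)$ reads $4\rho^2\log(1/\rho)\le1-\rho^4$. Comparing~\eqref{eq:lhs} with~\eqref{eq:rhs} proves the lemma.\qed

\subsection{Single-Letterization}

\begin{lemma}\label{lem:ode}
For every $n$, all $\mu,\nu$ and all $u\in\mathbb R$,
\begin{equation}
\Gamma''(u)\le4\Gamma(u).
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} Let $(X,Y)\sim\gamma=\gamma_u$, and define $W_i=(X^{i-1},Y_{i+1}^n)$. By~\eqref{eq:form}, the conditional law given $W_i$ is a product of three factors: a function of $x_i^n$, the factor $e^{ux_iy_i}$, and a function of $y^i$. Hence, conditionally on $W_i$, we have the Markov chain
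\begin{equation}\label{eq:markov}
X_{i+1}^n-X_i-Y_i-Y^{i-1}.
\end{equation}
Moreover, the conditional law $\gamma_i$ of $(X_i,Y_i)$ given $W_i$ has the form~\eqref{eq:form} with $n=1$.

By the chain rule and~\eqref{eq:markov},
\begin{align*}
\gamma(X|Y)&=\prod_i\gamma(X_i|X^{i-1},Y)=\prod_i\gamma(X_i|Y_i,W_i),\\
\gamma(Y|X)&=\prod_i\gamma(Y_i|Y_{i+1}^n,X)=\prod_i\gamma(Y_i|X_i,W_i).
\end{align*}
It follows that
\begin{equation}\label{eq:Iadd}
\mc I(\gamma)=\sum_{i=1}^n\E[\mc I(\gamma_i)].
\end{equation}

For each value of $W_i$, let $h_i(X_i,Y_i,W_i)$ be the maximizer in~\eqref{eq:V} for $\gamma_i$. Then
\begin{gather*}
\E[h_i|X_i,W_i]=\E[h_i|Y_i,W_i]=0,\\
\E[h_iX_iY_i]=\E[h_i^2]=\E[V(\gamma_i)].
\end{gather*}
By~\eqref{eq:markov}, the first line strengthens to
\begin{equation}\label{eq:orth}
\E[h_i|X^n,Y_{i+1}^n]=0,\qquad\E[h_i|X^{i-1},Y^n]=0 .
\end{equation}
In particular $h_i\in\mc H$. For $l>i$, both $h_l$ and $X_lY_l$ are functions of $(X^n,Y_{i+1}^n)$. For $l<i$, the product $X_lY_l$ is a function of $(X^{i-1},Y^n)$. So~\eqref{eq:orth} gives $\E[h_ih_l]=\E[h_iX_lY_l]=0$ for all $l\ne i$. Taking $h=\sum_ih_i$ in~\eqref{eq:V} yields
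\begin{equation}\label{eq:Vadd}
V(\gamma)\ge\sum_{i=1}^n\E[V(\gamma_i)].
\end{equation}
Therefore
\begin{equation*}
\Gamma''(u)\le\sum_i\E[1-\rho^2-V(\gamma_i)]\le2\sum_i\E[\mc I(\gamma_i)]=4\Gamma(u).
\end{equation*}
The first step uses~\eqref{eq:second} and~\eqref{eq:Vadd}, the second uses Lemma~\ref{lem:two}, and the last uses~\eqref{eq:Iadd} and~\eqref{eq:zeroth}.\qed

\subsection{Proof of Proposition~\ref{prop:key}}

Extend $P_u$ to the joint law of $(X,Y,J)$ through~\eqref{eq:rect}. The set of transcripts of positive probability does not depend on $u$. For such a transcript $j$, let $\mu_j,\nu_j$ be the marginals of the posterior $P_{u_0}(\cdot|j)$, and let $\Gamma_j$ be the corresponding function. Define
\begin{equation}
G(u)=\sum_jP_{u_0}(j)\,\Gamma_j(u).
\end{equation}

For every coupling $\gamma$ of $\mu_j$ and $\nu_j$, \eqref{eq:rect} gives
\begin{multline}\label{eq:decomp}
D(\gamma\|P_u)=D(\gamma\|P_u(\cdot|j))-\log P_u(j)\\
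+\E_{\mu_j}[\log A_j]+\E_{\nu_j}[\log B_j].
\end{multline}
The last two terms depend on neither $\gamma$ nor $u$. At $u=u_0$ the minimizer is therefore the posterior itself, for which the first term vanishes. At any $u$, the first term is at least the divergence between the two $Y$-marginals. Subtracting the two cases and averaging over $j$ yields
\begin{equation}\label{eq:Dbound}
0\le D\big((P_{u_0})_{JY}\|(P_u)_{JY}\big)\le G(u)-G(u_0).
\end{equation}

We next evaluate $G$ at two points. At $u_0$, the posteriors average to $P_{u_0}$, so~\eqref{eq:first} and~\eqref{eq:zeroth} give
\begin{align}
G'(u_0)&=0,\label{eq:Gprime}\\
2G(u_0)&=I(X;J|Y)+I(Y;J|X).\label{eq:Gu0}
\end{align}
At $u=0$ the product coupling is optimal, so $2G(0)=I(X;J)+I(Y;J)$. Adding this to~\eqref{eq:Gu0} gives the split of the communication into its two parts:
\begin{equation}\label{eq:split}
G(0)+G(u_0)=I(X,Y;J)\le k .
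\end{equation}

By Lemma~\ref{lem:ode}, $G''-4G\le0$. For any $u,v$, variation of constants gives
\begin{multline*}
G(u+v)=G(u)\cosh2v+\tfrac12G'(u)\sinh2v\\
+\tfrac12\int_0^v\sinh(2(v-\tau))\,(G''-4G)(u+\tau)\,d\tau .
\end{multline*}
The integral is nonpositive for either sign of $v$. Hence
\begin{equation}\label{eq:tangent}
G(u+v)\le G(u)\cosh2v+\tfrac12G'(u)\sinh2v .
\end{equation}
At $u=u_0$ and $v=-\Delta$, \eqref{eq:Gprime} and~\eqref{eq:tangent} give
\begin{equation}\label{eq:b1}
G(u_1)-G(u_0)\le2G(u_0)\sinh^2\Delta .
\end{equation}
Together with~\eqref{eq:Dbound} and~\eqref{eq:Gu0}, this proves~\eqref{eq:key}.\qed

\subsection{Binary Converse for Theorem~\ref{th:int}}

Write $D=D(P_{JY}\|Q_{JY})$ and $g_0=G(u_0)$. By data processing, $d(1-\alpha\|\beta)\le D$. If $g_0=0$, then $D=0$ by~\eqref{eq:key}, so assume $g_0>0$.

By~\eqref{eq:Dbound}, $G\ge g_0$ everywhere. By~\eqref{eq:tangent} at $u_0$, we have $G(0)\le g_0\cosh2u_0$. Hence $G(0)=g_0\cosh2w$ for some $w\in[0,u_0]$, and~\eqref{eq:split} reads
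\begin{equation}\label{eq:gk}
2g_0\cosh^2w\le k .
\end{equation}

We claim that $|G'(0)|\le2g_0\sinh2w$. If $w=0$, then $0$ minimizes $G$ and $G'(0)=0$. If $w>0$, apply~\eqref{eq:tangent} with $u=0$ and $v=\pm w$ to get
\begin{equation*}
g_0\le g_0\cosh^22w\pm\tfrac12G'(0)\sinh2w ,
\end{equation*}
which is the claim. Now~\eqref{eq:tangent} with $u=0$ and $v=u_1$ gives $G(u_1)\le g_0\cosh(2|u_1|+2w)$. Combining this with~\eqref{eq:Dbound}, \eqref{eq:b1} and~\eqref{eq:gk},
\begin{equation}\label{eq:min}
D\le k\,\frac{\min\{\sinh^2\Delta,\ \sinh^2(|u_1|+w)\}}{\cosh^2w}.
\end{equation}

If $w\ge\bar w$, the first term in the minimum gives $D\le\bar\sigma k$. If $w<\bar w$, then $\bar w>0$, and the definition of $\bar w$ gives $|u_1|+\bar w=\Delta$. The function
\begin{equation*}
\frac{\sinh(|u_1|+w)}{\cosh w}=\sinh|u_1|+\cosh u_1\tanh w
\end{equation*}
is increasing in $w$, so the second term gives $D\le\bar\sigma k$.\qed

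\subsection{Binary Converse for Theorem~\ref{th:oneway}}

Only the case $0<\rho_1<\rho_0$ remains, since otherwise $\sigma=\bar\sigma$. For a one-way protocol, $J$ has the same law under both hypotheses, and $I(Y;J|X)=0$.

Let $T$ be the Markov operator that flips each coordinate independently with probability $(1-\sqrt{\rho_1/\rho_0})/2$. It is self-adjoint in $L^2(\mathsf U)$. If $f$ is the density of $P_{Y|J=j}$ with respect to $\mathsf U$, then $T^2f$ is the density of $Q_{Y|J=j}$. By Jensen's inequality,
\begin{equation*}
\E_{\mathsf U}[f\log T^2f]\ge\E_{\mathsf U}[f\,T(\log Tf)]=\E_{\mathsf U}[Tf\log Tf]\ge0 .
\end{equation*}
Thus $D(P_{Y|J=j}\|Q_{Y|J=j})\le\E_{\mathsf U}[f\log f]$. Averaging over $j$ gives $D\le I(Y;J)$. Proposition~\ref{prop:key} gives $D\le\sinh^2\!\Delta\,I(X;J|Y)$. Therefore
\begin{equation*}
D\left(1+\frac1{\sinh^2\Delta}\right)\le I(Y;J)+I(X;J|Y)\le k ,
\end{equation*}
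that is, $D\le k\tanh^2\Delta=\sigma k$.\qed

\subsection{Binary Converse for Theorem~\ref{th:est}}

The law of $(J,Y)$ is smooth in $u$ and has a fixed finite support. Let $F(u)$ be its Fisher information. The divergence in~\eqref{eq:key} is then $\frac12F(u_0)\Delta^2+o(\Delta^2)$ as $u_1\to u_0$. The bracket in~\eqref{eq:key} is $2G(u_0)\le G(0)+G(u_0)\le k$. Hence $F(u)\le2k$ for every $u$. Since $du/d\rho=1/(1-\rho^2)$, the Fisher information about $\rho$ is at most $2k/(1-\rho^2)^2$.

The van Trees inequality~\cite{GL} states that the Bayes quadratic risk is at least the reciprocal of the sum of the averaged Fisher information and the Fisher information of the prior. We apply it with the density $\delta^{-1}\cos^2(\pi(\rho-\rho_*)/2\delta)$ on $[\rho_*-\delta,\rho_*+\delta]$, whose Fisher information is $\pi^2/\delta^2$. This gives~\eqref{eq:est}.\qed

\subsection{Public Randomness and the Gaussian Source}\label{ssec:transfer}

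The bounds on $d(1-\alpha\|\beta)$ and on the Bayes risk hold for each value of the public randomness. They survive averaging over it, by convexity of $d$ and linearity of the risk.

Now take an $(n,k)$ protocol for the Gaussian source and $\lambda\in(\max_j|\rho_j|,1)$. By Lemma~\ref{lem:sim}, it can be run on the binary source with correlations $\rho_j/\lambda$. The communication is unchanged, a one-way protocol stays one-way, and the error probabilities converge to $\alpha$ and $\beta$ as $\ell\to\infty$. Since $d$ is lower semicontinuous, the binary bounds hold for $d(1-\alpha\|\beta)$ with $\rho_j/\lambda$ in place of $\rho_j$. Letting $\lambda\uparrow1$ gives the Gaussian bounds.

For estimation we may assume $|\hat\rho|\le1$, so the loss is bounded. The same simulation with output $\hat\rho/\lambda$ shows that $\lambda^{-2}$ times the Gaussian risk is at least the binary bound~\eqref{eq:est} at $(\rho_*/\lambda,\delta/\lambda)$. Again let $\lambda\uparrow1$.

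Finally,
\begin{equation}\label{eq:dlow}
d(1-\alpha\|\beta)\ge(1-\alpha)\log(1/\beta)-\log2
\end{equation}
gives $E(R)\le\sigma R$ and $E_{\rm int}(R)\le\bar\sigma R$. This completes all the converses.\qed

\section{Proof of the Direct Parts}\label{sec:direct}

The protocol points to an unusually large sample, an idea of Hadar and Shayevitz~\cite{HS}. It bins the index of that sample, as in~\cite{SHA,HLPS}. We first treat the Gaussian source.

\subsection{The Protocol}

Fix $c\in[0,1)$ and let $z\to\infty$. Put
\begin{equation*}
p=\Pr\{z\le X_1\le z+1/z\},\qquad m=\lfloor e^{c^2z^2/2}\rfloor ,
\end{equation*}
so that $\log(1/p)=(1+o(1))z^2/2$. Use $N=\lceil z/(pm)\rceil$ groups of $m$ samples each.

Terminal 1 finds the first index $i^*$ with $X_{i^*}\in[z,z+1/z]$ and sends the number of its group. If there is no such index, it reports a failure. This has probability at most $e^{-z}$. The communication is
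\begin{equation}\label{eq:k}
k=\log(N+1)=(1-c^2+o(1))z^2/2 .
\end{equation}
Terminal 2 computes the maximum $M$ of its samples in the indicated group.

Condition on $i^*$. Under correlation $\rho$,
\begin{equation}\label{eq:true}
Y_{i^*}=\rho z+\sqrt{1-\rho^2}\,Z+\xi ,
\end{equation}
where $Z\sim\mc N(0,1)$ and $|\xi|\le1/z$. Each other pair is either unconditioned or conditioned on an event of probability $1-p\ge1/2$. Hence, for $i\ne i^*$ and $y\ge0$,
\begin{equation}\label{eq:false}
\Pr\{Y_i\ge y\,|\,i^*\}\le2\Pr\{Z\ge y\}\le e^{-y^2/2}.
\end{equation}

\subsection{Testing}

Terminal 2 decides $H_0$ exactly when there is no failure and $|M-\rho_0z|\le\sqrt z$. We take either $c=0$, so that $m=1$, or $0<c<\rho_0$. In both cases~\eqref{eq:true}, \eqref{eq:false} and the union bound give $\alpha\to0$.

Let $\eta=(\rho_0-\rho_1)^2/(1-\rho_1^2)$. In each of the following cases we show that
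\begin{equation}\label{eq:beta}
\beta\le e^{-(\eta-o(1))z^2/2}.
\end{equation}
By~\eqref{eq:k} and~\eqref{eq:dlow}, the ratio $d(1-\alpha\|\beta)/k$ is then at least $\eta/(1-c^2)-o(1)$.

\begin{enumerate}
\item \textit{$\rho_1\le0$ or $\rho_0=0$:} Take $c=0$. Then $M=Y_{i^*}$, and~\eqref{eq:beta} follows from~\eqref{eq:true}. Here $\eta=\sigma$.

\item \textit{$\rho_1>\rho_0>0$:} Deciding $H_0$ requires $Y_{i^*}\le\rho_0z+\sqrt z$. So~\eqref{eq:true} gives~\eqref{eq:beta} for every $c<\rho_0$. As $c\uparrow\rho_0$, we have $\eta/(1-c^2)\to\sigma$.

\item \textit{$0<\rho_1<\rho_0$:} We have
\begin{equation*}
(\rho_0^2-\eta)(1-\rho_1^2)=\rho_1\big(2\rho_0-\rho_1(1+\rho_0^2)\big)>0 ,
\end{equation*}
so we may take $c^2=\rho_0^2-\eta$. Deciding $H_0$ requires some sample in the group to exceed $\rho_0z-\sqrt z$. For $i^*$, this probability obeys the bound in~\eqref{eq:beta} by~\eqref{eq:true}. For all other indices together it is at most $m\,e^{-(\rho_0z-\sqrt z)^2/2}$, which obeys the same bound. Here $1-c^2=(1-\rho_0\rho_1)^2/(1-\rho_1^2)$, so $\eta/(1-c^2)=\sigma$.
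\end{enumerate}

Thus, for every $\sigma'<\sigma$, some one-way $(n_0,k_0)$ protocol has $d(1-\alpha\|\beta)>\sigma'k_0$. The same is true for the binary source. To see this, choose the Gaussian protocol for $(\lambda\rho_0,\lambda\rho_1)$ with $\lambda$ close to one, and use Lemma~\ref{lem:sim}, the continuity of $\sigma$ and the lower semicontinuity of $d$.

For $R\le k_0/n_0$, run this protocol on $\lfloor nR/k_0\rfloor$ disjoint blocks. The block decisions are i.i.d.\ Bernoulli variables, and Stein's lemma applied to them gives $E(R)\ge\sigma'R$. This proves~\eqref{eq:slope} and the lower bound in Theorem~\ref{th:int}.\qed

\subsection{Estimation}

By symmetry assume $\rho_*\ge0$. Let $\hat\rho$ be $M/z$ clipped to $[-1,1]$, and let $\hat\rho=0$ on failure. If $\rho_*=0$, take $c=0$. Otherwise take $\delta<\rho_*$ and $0<c<c'<\rho_*-\delta$.

In the second case, $M\ne Y_{i^*}$ requires either $Y_{i^*}<c'z$ or another sample in the group above $c'z$. By~\eqref{eq:true} and~\eqref{eq:false}, this probability is exponentially small in $z^2$, uniformly over $|\rho-\rho_*|\le\delta$. So in both cases
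\begin{equation*}
\E_\rho[(\hat\rho-\rho)^2]\le\frac{1-\rho^2+o(1)}{z^2}
\end{equation*}
uniformly on the interval. By~\eqref{eq:k}, $k$ times the risk is at most $(1-c^2)(1-\rho^2)/2+o(1)$. Letting $c\uparrow(\rho_*-\delta)^+$ and then $\delta\downarrow0$ gives $(1-\rho_*^2)^2/2$.

For the binary source, apply Lemma~\ref{lem:sim} with $\lambda>1-\delta$, run the Gaussian protocol designed for half-width $2\delta$, and divide its output by $\lambda$. For each fixed $k$, the simulation error in the risk vanishes as $\ell\to\infty$. The limit as $\delta\downarrow0$ is therefore the same. Together with~\eqref{eq:est}, this proves Theorem~\ref{th:est}.\qed

\section{Concluding Remarks}

For binary and Gaussian correlations, the best one-way error exponent per unit of communication is given by~\eqref{eq:sigma}. It is attained by pointing to a large sample and binning its index. Interaction improves neither the local estimation risk nor the slope when $\rho_1\notin(0,\rho_0)$. All the converses come from the inequality $\Gamma''\le4\Gamma$, together with the split of the communication into its conditional and unconditional parts. Two questions remain open: the interactive slope for $0<\rho_1<\rho_0$, and the exponent at a fixed positive rate, for which our results give the bounds $E(R)\le\sigma R$ and $E_{\rm int}(R)\le\bar\sigma R$.

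\end{document}
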